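\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}

\title{The Workload of a Single Server Queue Fed by Scheduled Traffic with Arbitrary Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In scheduled traffic, customer $n$ is due at time $n$ and arrives at time $n+\xi_n$, where the perturbations $\xi_n$ are i.i.d. We study the single server queue with deterministic service times, making no assumption on the law of the perturbations. Both at critical loading and in steady state, the workload is described by one explicit maximization problem under entropy constraints, with an error bound that is uniform over all laws. This gives the order of the mean workload for every law, up to an additive iterated logarithm. Above that scale, it determines when the workload obeys a law of large numbers and gives the exact constant. For Cauchy-like tails, where the rescaled arrival process is not tight, we prove that the steady-state workload at utilization $\rho$ is asymptotically normal, with mean and variance both proportional to $\log(1/(1-\rho))$.
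\end{abstract}

\section{Introduction}
Patients at a clinic and aircraft approaching a runway follow a timetable, but keep to it imperfectly. The standard model, going back to Winsten (1959), lets customer $n$ arrive at time $n+\xi_n$ with i.i.d.\ perturbations $\xi_n$. The basic performance question is how much congestion a given law of unpunctuality creates. Random service times mask this effect in heavy traffic (Kingman 1962a), so the question is chiefly about the $S/D/1$ queue, whose service times are deterministic.

Answers are known for particular classes of laws. Let $W(t)$ be the workload of the critically loaded queue, started empty. If $\E|\xi_0|<\infty$ and $\Pro(\xi_0>x)\sim cx^{-\alpha}$ with $\alpha>1$, Araman, Chen, Glynn and Xia (2022) show that $W(t)$ grows like $\log t/(\alpha\log\log t)$, and they prove a matching steady-state result. Araman and Glynn (2022) show that, for finite-mean perturbations, the critical queue is stable exactly when $\xi_0$ is bounded above. For $\alpha<1$, Araman and Glynn (2012) obtain fractional Brownian motion as a limit of the arrivals, and from it a process limit for the workload. Araman and Glynn (2023) obtain Brownian motion for still heavier tails. They also treat the Cauchy case $\alpha=1$. There the finite-dimensional distributions of the arrival process converge but tightness fails, so the limit does not determine the workload. Della Corte and Mandjes (2026) study a different regime, namely large deviations for averages of scheduled streams.

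We give one formula for all laws. Normalize $\xi_0$ to have median zero, put $p_j=\Pro(\xi_0>j)$, and let $H(q|p)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}$. Define
\begin{equation}\label{Phi}
\Phi(t)=\max\Big\{\sum_{1\le|j|\le t}(q_j-p_j)\ :\ q_j\in[0,1],\ \sum_{s\le|j|\le t}H(q_j|p_j)\le\log\frac ts\ \text{ for }s=1,\dots,t\Big\}
\end{equation}
and $\sigma(t)^2=1+\E\min(|\xi_0|,t)$. Our main result is that for each $\eps>0$ there is a constant $C_\eps$, depending on nothing else, such that
\[
\E|W(t)-\Phi(t)|\le\eps\,\Phi(t)+C_\eps\big(\sigma(t)+\log\log t\big).
\]
The same bound holds for the steady-state workload at utilization $\rho$, with $t$ the horizon at which $(1-\rho)t$ first reaches $\sigma(t)$. The term $\sigma(t)$ is the scale of the fluctuations of the arrival count, and the term $\log\log t$ cannot be removed.

The formula can be read as follows. Congestion builds up after a moment at which unusually many customers are overdue. Seen from that moment, the customer due $j$ slots earlier is still absent with probability $q_j$ instead of $p_j$. Customers more than $s$ slots away offer only about $t/s$ essentially different configurations, so the entropy spent on them is at most $\log(t/s)$.

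Variational problems of this type describe the generalized random energy model (Derrida 1985, Bovier and Kurkova 2004) and inhomogeneous branching random walks (Mallein 2015). Those models have an exact tree structure and a regular variance profile, and we have neither. Our upper bound uses the idea of bounding selection bias by entropy (Russo and Zou 2016; see Asadi, Abbe and Verd\'u 2018 for a multiscale form). Our lower bound is a multiscale second moment argument in the spirit of Kistler (2015), combined with a random thinning like the fractal percolation of Mandelbrot (1974). The entropy function that appears for one-sided Cauchy tails also governs covering numbers in the Dvoretzky problem (Fan 2002).

Section~\ref{s2} reduces the workload to a maximum of Bernoulli sums, and Section~\ref{s3} estimates that maximum. Sections~\ref{s4} and~\ref{s5} prove the main result at critical loading and in steady state. Section~\ref{s6} computes the constants for tails of index one and proves a central limit theorem in the Cauchy case. Section~\ref{s7} discusses random service times.

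\section{Properties of the Traffic and of the Variational Problem}\label{s2}
Let $(\xi_i:i\in\mathbb Z)$ be i.i.d.\ and real-valued, and let $U$ be an independent uniform variable on $[0,1]$. The arrivals form the stationary random measure $\widetilde N(A)=\sum_iI(i+U+\xi_i\in A)$. Adding a constant to all the $\xi_i$ does not change its law, so we assume that $0$ is a median of $\xi_0$. With unit service times and a unit rate server, stationarity gives
\[
W(t)=\sup_{0\le s\le t}\big[\widetilde N((s,t])-(t-s)\big]\overset D=W^*(t):=\sup_{0\le r\le t}\Gamma(r),\qquad \Gamma(r)=\widetilde N((-r,0])-r .
\]
Throughout, $t\ge3$ is an integer. Except in the examples with a specified tail, $c$ and $C$ denote positive absolute constants, and subscripts show any dependence.

Put $\bar p_j=\min(p_j,1-p_j)$. This equals $\Pro(\xi_0>j)$ for $j\ge0$ and $\Pro(\xi_0\le j)$ for $j<0$. Hence
\begin{equation}\label{sig}
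\sum_{|j|\le t}\bar p_j\le\sigma(t)^2,\qquad\sigma(Kt)^2\le K\sigma(t)^2\quad(K\ge1).
\end{equation}
We call $n-i$ the \emph{age} of customer $i$ at time $n$, and define
\[
X_i(n)=I(i+\xi_i>n)-p_{n-i},\qquad D(n)=\sum_{i=-t}^{2t}X_i(n),\qquad M=\max_{0\le n\le t}D(n).
\]
Up to centering, $D(n)$ is the number of late customers minus the number of early customers among those with $-t\le i\le 2t$. By (\ref{sig}), $\var D(n)\le2\sigma(t)^2$.

\begin{prop}\label{p1}~
\begin{itemize}
\item[i.)] For an integer $r\ge1$, and given $U$, $\widetilde N((-r,0])$ is a sum of independent Bernoulli variables. Its mean is $r$ and its variance lies between $(\sigma(r)^2-3)/2$ and $2\sigma(r)^2$.
\item[ii.)] $W(t)\overset D=M-D(t)+\Delta$, where $\E\Delta^2\le C(1+t\,\Pro(|\xi_0|>t))\le C\sigma(t)^2$.
\end{itemize}
\end{prop}

\begin{proof}
For i.), condition on $U$ and put $\eta_i=\lceil\xi_i+U\rceil$ and $\pi_i=\Pro(-r<i+\eta_i\le0)$. Then $\sum\pi_i=r$ and $\sum\pi_i^2=\E(r-|\eta_0-\eta_1|)^+$. So the variance is $\E\min(|\eta_0-\eta_1|,r)$, which is within $1$ of $\E\min(|\xi_0-\xi_1|,r)$. The latter is at most $2\E\min(|\xi_0|,r)$. It is at least $\frac12\E\min(|\xi_0|,r)$, because, given $\xi_0$, we have $|\xi_0-\xi_1|\ge|\xi_0|$ with probability at least $1/2$.

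For ii.), let $\widehat N$ be $\widetilde N$ with $U$ replaced by $0$, and let $\widehat W=\max_{0\le n\le t}[\widehat N((-n,0])-n]$. Since $\widetilde N((-r,0])=\widehat N((-r-U,-U])$,
\[
-\widehat N((-1,0])\le W^*(t)-\widehat W\le\widehat N((-t-1,-t])+2 .
\]
Both counts have second moment at most $2$. After a shift by $t$, $\widehat W$ becomes the maximum over $0\le n\le t$ of
\[
\widehat N((n,t])-(t-n)=D(n)-D(t)+\sum_{i\notin[-t,2t]}\big[I(n<i+\xi_i\le t)-\Pro(n<i+\xi_i\le t)\big].
\]
Let $R$ be the number of $i\notin[-t,2t]$ with $0<i+\xi_i\le t$. All of these have $|\xi_i|>t$, so $\E R\le t\,\Pro(|\xi_0|>t)$. Symmetrize the last sum with independent random signs. Given the $\xi_i$, it becomes a simple random walk of $R$ steps, sampled at certain times. By Doob's inequality, the maximum modulus of the original sum has second moment at most $16\,\E R$.
\end{proof}

We turn to $\Phi$. Let $\psi(\theta,p)=\log(1-p+pe^\theta)-p\theta\geq0$ be the centered Bernoulli log moment generating function. We use the standard facts that $H$ is convex in $q$, that $H(q|p)=\sup_\theta[\theta(q-p)-\psi(\theta,p)]$, and that
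\begin{equation}\label{basic}
\psi(\theta,p_j)\le\bar p_j(e^\theta-1-\theta)\quad(\theta\ge0),\qquad H(q|p_j)\le2(q-p_j)^2/\bar p_j .
\end{equation}
We call $\sum(q_j-p_j)$ the \emph{gain} of a profile $q$. When we specify a profile on some indices only, it equals $p_j$ on the others.

\begin{prop}\label{p2} Let $K\ge1$ be an integer and let $b\ge0$.
\begin{itemize}
\item[i.)] Any profile on a set $A\subset\{|j|\le Kt\}$ has gain at most $\sigma(t)\big(K+\sum_{j\in A}H(q_j|p_j)\big)$.
\item[ii.)] Suppose a profile on $\{|j|\le Kt\}$ satisfies $\sum_{|j|\ge s}H(q_j|p_j)\le b+\log^+(t/s)$ for all integers $s\ge1$. Then its gain is at most $\Phi(t)+(K+b+3)\sigma(t)$.
\item[iii.)] $\sigma(t)/4-1\le\Phi(t)\le\Phi(Kt)\le\Phi(t)+C_K\sigma(t)$.
\item[iv.)] If $\theta_1\ge\dots\ge\theta_t>0$, then $\Phi(t)\le\sum_{s=1}^t\big[1/s+\psi(\theta_s,p_s)+\psi(\theta_s,p_{-s})\big]/\theta_s$.
\end{itemize}
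\end{prop}

\begin{proof}
For $0<\theta\le1$, (\ref{basic}) gives $q_j-p_j\le H(q_j|p_j)/\theta+\theta\bar p_j$. Taking $\theta=1/\sigma(t)$ proves i.).

For ii.), let $s_0$ be the largest $s\ge1$ with $\sum_{|j|\ge s}H(q_j|p_j)>b$, or $0$ if there is none. Then $s_0<t$, and the restriction of $q$ to $1\le|j|<s_0$ is feasible in (\ref{Phi}). The indices $0,\pm s_0$ gain at most $3$, and i.) applies to $|j|>s_0$.

In iii.), monotonicity is clear and the last inequality follows from ii.). For the first, take $q_j=p_j+\bar p_j/(2\sigma(t))$ on $1\le|j|\le t/2$. The total entropy is at most $1/2$, so $q$ is feasible. Its gain is large enough because $\sum_{1\le|j|\le t/2}\bar p_j\ge(\sigma(t)^2-3)/2$.

For iv.), let $q$ be feasible and put $h_s=H(q_s|p_s)+H(q_{-s}|p_{-s})$. The gain is at most $\sum_s[h_s+\psi(\theta_s,p_s)+\psi(\theta_s,p_{-s})]/\theta_s$. Since $\sum_{j=s}^th_j\le\sum_{j=s}^t1/j$ for every $s$ and $1/\theta_s$ is nondecreasing, summation by parts gives $\sum h_s/\theta_s\le\sum1/(s\theta_s)$.
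\end{proof}

\section{Maxima of Sums of Bernoulli Random Variables}\label{s3}
This section compares $\E M$ with $\Phi(t)$. We abbreviate $\Phi=\Phi(t)$ and $\sigma=\sigma(t)$, and we let $\tau$ be the smallest maximizer of $D$.

\begin{theorem}\label{upper}
For each $\eps>0$, $\E M\le(1+\eps)\Phi+C_\eps\sigma$.
\end{theorem}

\begin{proof}
We use the following consequence of Jensen's inequality:
\begin{equation}\label{max}
\text{if }\E e^{F_a}\le1\text{ for }1\le a\le m,\text{ then }\E\max_aF_a\le\log m .
\end{equation}
Fix an integer $K_0\ge1$ and put $b=\log(1+5K_0)$. Let $K$ be uniform on $\{K_0+1,\dots,2K_0\}$ and independent of the $\xi_i$. All customers in this proof have $-t\le i\le2t$.

\emph{Step 1: rounding the time.} For $0\le n\le t$ let $n_k=2^k\lfloor n2^{-k}\rfloor$. Then $n_k-n_{k+1}\in\{0,2^k\}$. Also, $n_k$ determines $n_l$ for $l\ge k$ and takes at most $1+t2^{-k}$ values. Put $B_0(n)=\emptyset$ and $B_k(n)=\{i:|i-n_k|<K2^k\}$ for $k\ge1$. These sets increase with $k$. If $i\in B_{k+1}(n)\setminus B_k(n)$, we say that $i$ has \emph{level} $k$ and \emph{rounded age} $j(i,n)=n_k-i$. At level $k$,
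\begin{equation}\label{range}
K2^kI(k\ge1)\le|j(i,n)|<(2K+1)2^k,\qquad |j(i,n)|\le 2t.
\end{equation}
For such $i$ we have $I(i+\xi_i>n)=I(i+\xi_i>n_k)-\sum_{l<k}I(n_{l+1}<i+\xi_i\le n_l)$. Therefore
\begin{equation}\label{dec}
D(n)=\widetilde D(n)+\sum_{l\ge0}\big(\mu_l(n)-R_l(n)\big),
\end{equation}
where
\[
\widetilde D(n)=\sum_i\big[I(\xi_i>j(i,n))-p_{j(i,n)}\big],\qquad R_l(n)=\#\{i\notin B_{l+1}(n):n_{l+1}<i+\xi_i\le n_l\},
\]
and $\mu_l(n)=\E[R_l(n)\,|\,K]$.

\emph{Step 2: the main term.} Define $m_j$ and $\hat q_j\in[0,1]$ by
\[
m_j=\E\,\#\{i:j(i,\tau)=j\},\qquad m_j\hat q_j=\E\,\#\{i:j(i,\tau)=j,\ \xi_i>j\},
\]
with $\hat q_j=p_j$ if $m_j=0$. Then $\E\widetilde D(\tau)=\sum_jm_j(\hat q_j-p_j)$.

Each level contains at most one customer of rounded age $j$. By (\ref{range}), at most two levels contain one, and two do only if $|j|2^{-k-1}\in[K,K+1/2)$ for some $k$. For given $j$ this happens for at most one value of $K$. Hence $m_j\le1+1/K_0$.

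Fix $s\ge1$ and real numbers $\theta_j$, and condition on $K$. For each $n$, the variable
\[
F(n)=\sum_{i:|j(i,n)|\ge s}\Big[\theta_{j(i,n)}\big(I(\xi_i>j(i,n))-p_{j(i,n)}\big)-\psi\big(\theta_{j(i,n)},p_{j(i,n)}\big)\Big]
\]
satisfies $\E e^{F(n)}=1$. Let $k\geq0$ be the least integer with $(2K+1)2^k>s$. By (\ref{range}), only levels at least $k$ occur in $F(n)$, so $F(n)$ depends on $n$ only through $n_k$. This leaves at most $1+5K_0t/s$ distinct variables. We bound $\E F(\tau)$ by (\ref{max}), average over $K$, and optimize over the $\theta_j$, to get
\[
\sum_{|j|\ge s}m_jH(\hat q_j|p_j)\le\log(1+5K_0t/s)\le b+\log^+(t/s).
\]
By convexity, the profile $q_j=p_j+m_j(\hat q_j-p_j)/(1+1/K_0)$ has $H(q_j|p_j)\le m_jH(\hat q_j|p_j)$. Proposition~\ref{p2}~ii.) now gives
\begin{equation}\label{main}
\E\widetilde D(\tau)\le(1+1/K_0)(\Phi+C_{K_0}\sigma).
\end{equation}

\emph{Step 3: the remainder.} We have $R_l=0$ unless $K_02^{l+1}\le2t$, and we consider only such $l$. A customer counted in $R_l(n)$ has $|\xi_i|>K_02^{l+1}$ and arrives in a given interval of length $2^l$. Hence
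\[
\mu_l(n)\le\bar\mu_l:=2^l\,\Pro(|\xi_0|>K_02^{l+1}).
\]
Let $d_l=\big(\E[\mu_l(\tau)-R_l(\tau)]\big)^+$ and $\theta_l=d_l/\bar\mu_l\in[0,1]$, with $0/0=0$. Each customer is counted in at most one $R_l(n)$. So, given $K$,
\[
\E\exp\Big(-\sum_{l\ge k}\theta_lR_l(n)\Big)\le\exp\Big(\sum_{l\ge k}\mu_l(n)(e^{-\theta_l}-1)\Big)\le\exp\Big(\sum_{l\ge k}\big[-\theta_l\mu_l(n)+\bar\mu_l\theta_l^2/2\big]\Big).
\]
These sums depend on $n$ only through $n_k$. Applying (\ref{max}) to $\sum_{l\ge k}[\theta_l(\mu_l(n)-R_l(n))-\bar\mu_l\theta_l^2/2]$ gives
\begin{equation}\label{rem}
\sum_{l\ge k}\bar\mu_l\theta_l^2/2\le\log(1+t2^{-k})\qquad(k\ge0).
\end{equation}

We now build a profile from the $\theta_l$. On the shell $K_02^l<|j|\le K_02^{l+1}$ put
\[
q_j=p_j+\frac{\theta_la_j}{2\sqrt{K_0}},\qquad a_j=\begin{cases}\Pro(\xi_0>K_02^{l+1}),&j>0,\\ \Pro(\xi_0<-K_02^{l+1}),&j<0.\end{cases}
\]
Then $a_j\le\bar p_j$, and the $a_j$ sum to $K_0\bar\mu_l$ over the shell. So the shell has gain $\sqrt{K_0}\,d_l/2$ and, by (\ref{basic}), entropy at most $\bar\mu_l\theta_l^2/2$. A shell that meets $\{|j|\ge s\}$ has $2^{-l}\le2K_0/s$. Hence (\ref{rem}) verifies the hypothesis of Proposition~\ref{p2}~ii.), and
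\[
\sum_ld_l\le2K_0^{-1/2}(\Phi+C_{K_0}\sigma).
\]
Combining this with (\ref{dec}) and (\ref{main}), and taking $K_0$ large, proves the theorem.
\end{proof}

\begin{corollary}\label{var}
$\var M\le C(\sigma^2+\Phi)$.
\end{corollary}

\begin{proof}
Let $M^{(i)}$ be $M$ with $\xi_i$ replaced by an independent copy $\xi_i'$. The Efron--Stein inequality (Boucheron, Lugosi and Massart 2013, Theorem~3.1) states that $\var M\le\sum_i\E[((M-M^{(i)})^+)^2]$. Here $(M-M^{(i)})^+\le I(i+\xi_i>\tau)\,I(i+\xi'_i\le\tau)$. Thus
\[
\var M\le\E\sum_{i=-t}^{2t}I(i+\xi_i>\tau)(1-p_{\tau-i})\le\sum_{|j|\le2t}\bar p_j+\E\max_{0\le n\le t}\sum_{i=-t}^nX_i(n).
\]
The last maximum is $M$ for the perturbations $\xi_i^+$. Their $\Phi$ and $\sigma$ are no larger than those of the $\xi_i$, so Theorem~\ref{upper} completes the proof.
\end{proof}

For the lower bound we need a change of measure with a bounded density.

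\begin{prop}\label{block}
Let $Y_1,\dots,Y_m$ be independent Bernoulli variables with means $\pi_a$, and let $\pi_a\le q_a\le 1$. Put $S=\sum(Y_a-\pi_a)$, $g=\sum(q_a-\pi_a)$ and $h=\sum H(q_a|\pi_a)$, and assume $h<\infty$. For $0<\eps<1$ there is a function $f\ge0$ of the $Y_a$ with
\[
\E f=1,\qquad f\le e^{(1+\eps)h+C_\eps},\qquad\E[fS]\ge(1-\eps)g-C_\eps .
\]
\end{prop}

\begin{proof}
Let $g_0\ge4\eps^{-3}$ be a large constant depending on $\eps$. If $g\le g_0$, take $f=1$. Otherwise take $f=I(B)/\Pro(B)$ with $B=\{S\ge(1-\eps)g\}$. It remains to bound $\Pro(B)$ from below. Let $V=\var S$.

Suppose $V\le\eps^3g^2/4$. Under the product law $Q$ with means $q_a$, the sum $S$ has mean $g$ and variance at most $V+g$. By Chebyshev's inequality, $Q(B)\ge1-\eps/2$. The data processing inequality gives $h\ge Q(B)\log(1/\Pro(B))-\log2$. Hence $\log(1/\Pro(B))\le(1+\eps)(h+\log2)$.

Suppose $V>\eps^3g^2/4$. Then $g\le2\eps^{-3/2}\sqrt V$ and $V\ge\eps^3g_0^2/4$. By the Berry--Esseen theorem, the distribution function of $S/\sqrt V$ is within $C/\sqrt V$ of the standard normal one. So $\Pro(B)\ge c_\eps$ if $g_0$ is large enough.
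\end{proof}

\begin{theorem}\label{lower}
For each $\eps>0$, $\E M\ge(1-\eps)\Phi-C_\eps(\sigma+\log\log t)$.
\end{theorem}

\begin{proof}
We construct a density $Z$ that plants a high value of $D$ at a uniformly chosen time, and we show that $\E Z^2$ is bounded. The difficulty is that one customer can affect two candidate times on very different scales. Random marks will prevent this.

Let $\eps<1/10$. Take an optimal profile in (\ref{Phi}); we may assume $q_j\ge p_j$ for all $j$. Replace it by $p_j+(1-6\eps)(q_j-p_j)$. The new profile, still called $q$, has gain $(1-6\eps)\Phi$, and by convexity
\begin{equation}\label{shr}
\sum_{s\le|j|\le t}H(q_j|p_j)\le(1-6\eps)\log(t/s).
\end{equation}

\emph{Step 1: scales.} Let $2^k\le t<2^{k+1}$, and choose $A=A(\eps)\ge1$ with $2^{1-\eps A}\le\eps$. If $k<(1+\eps)A$, then $\Phi\le2t\le C_\eps$ and $\E M\ge0$, so there is nothing to prove. Otherwise let $\nu\ge2$ be the largest integer with $(1+\eps)^{1-\nu}k\ge A$. Put
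\[
u_m=\lceil(1+\eps)^{m-\nu}k\rceil,\qquad r_m=2^{k-u_m}\qquad(1\le m\le\nu),
\]
and $u_{\nu+1}=k$, $r_{\nu+1}=r_\nu=1$. Then $\nu\le C_\eps\log\log t$ and $u_2\le C_\eps$. For $m<\nu$,
\begin{equation}\label{sc}
r_{m+1}\le\eps r_m,\qquad u_m\ge(1+\eps)^{m-1},\qquad u_{m+2}\le(1+\eps)^2u_m+1 .
\end{equation}
Partition $\{0,\dots,2^k-1\}$ into dyadic intervals of length $r_m$, and let $J_m(n)$ be the one containing $n$. Mark each interval of each of the partitions $m=2,\dots,\nu$ with probability $\eps$, independently of each other and of the $\xi_i$.

\emph{Step 2: the density.} For $0\le n<2^k$ and $1\le m<\nu$, let
\[
\cS_m(n)=\big\{i\in J_m(n)\setminus J_{m+1}(n):\ |n-i|\ge r_{m+2},\ J_{m+1}(i)\text{ is not marked}\big\}.
\]
For fixed $n$ these sets are disjoint. Given the marks, apply Proposition~\ref{block} to the variables $I(i+\xi_i>n)$, $i\in\cS_m(n)$, with targets $q_{n-i}$. Call the resulting function $f_m(n)$, and put
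\[
\lambda_m(n)=\eps^{-1}I(J_{m+1}(n)\text{ is marked})\,f_m(n),\qquad L(n)=\prod_{m=1}^{\nu-1}\lambda_m(n),\qquad Z=2^{-k}\sum_nL(n).
\]
Then $\E L(n)=1$. The customers in $\cS_1(n)\cup\dots\cup\cS_m(n)$ have distinct ages, each of modulus at least $r_{m+2}$. By (\ref{shr}), their total entropy is at most $(1-6\eps)(u_{m+2}+1)\log2$. Using (\ref{sc}) and $(1+\eps)^3(1-6\eps)\le1-2\eps$, we obtain
\begin{equation}\label{Lam}
\prod_{l\le m}\lambda_l(n)\le\Lambda_m:=e^{C_\eps m}\,2^{(1-2\eps)u_m}.
\end{equation}

\emph{Step 3: the second moment.} If $J_1(n)\ne J_1(n')$, then $L(n)$ and $L(n')$ are independent. Otherwise, let $m\le\nu-1$ be the largest index with $J_m(n)=J_m(n')$. We claim that $\E[L(n)L(n')]\le\Lambda_m$.

For $n=n'$ this follows from (\ref{Lam}). For $n\ne n'$, put $J'=J_{m+1}(n')$. Then
\[
L(n)L(n')\le\Lambda_m\cdot L(n)\,I(J'\text{ is marked})\cdot\prod_{l>m}\lambda_l(n').
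\]
The last product has mean one. It depends only on the $\xi_i$ with $i\in J'$ and on the marks of proper subintervals of $J'$. The middle factor does not depend on these variables, because no customer of $J'$ lies in any $\cS_l(n)$ when $J'$ is marked. This proves the claim.

A fraction $2^{-u_m}$ of all pairs have $J_m(n)=J_m(n')$. Since $u_m$ grows geometrically,
\begin{equation}\label{Z2}
\E Z^2\le1+\sum_{m\ge1}e^{C_\eps m}2^{-2\eps(1+\eps)^{m-1}}\le C'_\eps .
\end{equation}

\emph{Step 4: the planted mean.} Given the marks, the $f_m(n)$ are independent, and customers outside $\bigcup_m\cS_m(n)$ contribute zero to $\E[L(n)D(n)]$. Moreover, the sets $\cS_m(n)$ are independent of the marks of the intervals that contain $n$. Hence
\[
\E[L(n)D(n)]\ge(1-\eps)\sum_j(q_j-p_j)\,\Pro\Big(n-j\in\bigcup_m\cS_m(n)\Big)-C_\eps\nu .
\]
Fix $j$ with $1\le|j|<r_2$, and let $m\geq1$ be the largest index with $|j|<r_{m+1}$, so that $|j|\ge r_{m+2}$. The fraction of $n$ with $n-j\notin J_m(n)$ is $|j|/r_m\le\eps$. For every other $n$, we have $n-j\in J_l(n)\setminus J_{l+1}(n)$ for some $l\ge m$, and then $n-j\in\cS_l(n)$ with probability $1-\eps$.

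The indices $|j|\ge r_2$ carry entropy at most $\log(t/r_2)\le C_\eps$. By Proposition~\ref{p2}~i.), their gain is at most $C_\eps\sigma$. Averaging over $n$ therefore gives
\[
\E[ZM]\ge2^{-k}\sum_n\E[L(n)D(n)]\ge(1-9\eps)\Phi-C_\eps(\sigma+\log\log t).
\]
Finally, (\ref{Z2}) and Corollary~\ref{var} give
\[
\E[ZM]-\E M\le(\E Z^2\,\var M)^{1/2}\le\eps\Phi+C_\eps\sigma .
\]
Replacing $\eps$ by $\eps/10$ completes the proof.
\end{proof}

\section{The $S/D/1$ Workload under Critical Loading}\label{s4}
We can now prove the main result.

\begin{theorem}\label{crit}
For each $\eps>0$ there is a constant $C_\eps$ such that, for every law of $\xi_0$ and every $t\ge3$,
\[
\E|W(t)-\Phi(t)|\le\eps\Phi(t)+C_\eps\big(\sigma(t)+\log\log t\big).
\]
Moreover, $\E W(t)\le(1+\eps)\Phi(t)+C_\eps\sigma(t)$ and $\var W(t)\le C(\sigma(t)^2+\Phi(t))$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p1}~ii.), $W(t)$ is distributed as $M$ plus a term with second moment at most $C\sigma(t)^2$. Apply Theorems~\ref{upper} and~\ref{lower} and Corollary~\ref{var}, and use $C\sqrt\Phi\le\eps\Phi+C_\eps$.
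\end{proof}

\begin{corollary}\label{lln}~
\begin{itemize}
\item[i.)] For every law, $c\,\Phi(t)-C\log\log t\le\E W(t)\le C(\Phi(t)+1)$.
\item[ii.)] Suppose that $\Phi(t)/\log\log t\to\infty$. There are constants $a(t)>0$ with $W(t)/a(t)\Rightarrow1$ if and only if $\Phi(t)/\sigma(t)\to\infty$. In that case $W(t)/\Phi(t)\to1$ in $L^1$. This is so whenever $\sigma$ is slowly varying.
\end{itemize}
\end{corollary}

\begin{proof}
We have $W^*(t)\ge\Gamma(t)$. By Proposition~\ref{p1}~i.) and the Berry--Esseen theorem, for each $x>0$ there is $c_x>0$ such that
\begin{equation}\label{BE}
\Pro(W(t)\ge x\sigma(t))\ge c_x\qquad\text{whenever }\sigma(t)\ge1/c_x .
\end{equation}
Thus $\sigma(t)\le C(\E W(t)+1)$. Together with Theorem~\ref{crit} and Proposition~\ref{p2}~iii.), this gives i.).

In ii.), sufficiency is immediate from Theorem~\ref{crit}. Suppose instead that $\Phi(t)=O(\sigma(t))$ along a subsequence. Along it, $\sigma(t)\to\infty$ and $\E W(t)=O(\sigma(t))$. Then $W(t)/a(t)\Rightarrow1$ would force $a(t)=O(\sigma(t))$, and (\ref{BE}) would keep $\Pro(W(t)\ge2a(t))$ away from zero. This is a contradiction.

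Finally, let $\sigma$ be slowly varying. If it is bounded, there is nothing to prove. Otherwise fix $x>0$ and take $q_j=p_j+x\bar p_j/\sigma(t)$ on $1\le|j|\le te^{-2x^2}$. For large $t$ this profile is feasible by (\ref{basic}), and its gain is asymptotic to $x\sigma(t)$. Since $x$ is arbitrary, $\Phi(t)/\sigma(t)\to\infty$.
\end{proof}

The known growth rates are easily read off from $\Phi$. Suppose that $\E\xi_0^-<\infty$ and $\Pro(\xi_0>x)\sim cx^{-\alpha}$ with $\alpha>1$. Take $q_j=1$ for $1\le j\le(1-\eps)\log t/(\alpha\log\log t)$, and take $\theta_s\equiv(\alpha-\eps)\log\log t$ in Proposition~\ref{p2}~iv.). This gives $\Phi(t)\sim\log t/(\alpha\log\log t)$, as in Araman et al.\ (2022). If instead $\Pro(|\xi_0|>x)\asymp x^{-\alpha}$ with $0<\alpha<1$, then $\theta_s=s^{-(1-\alpha)/2}$ and Proposition~\ref{p2}~iii.) give $\Phi(t)\asymp\sigma(t)\asymp t^{(1-\alpha)/2}$. The workload is then random at leading order, in agreement with Araman and Glynn (2012).

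The term $\log\log t$ cannot be dropped from Theorem~\ref{crit}. Let $\xi_0=t$ with probability $1/t$, and $\xi_0=0$ otherwise. Then $\E W(t)\le2$ and $\sigma(t)^2=2$. For each $m\ge1$ with $e^{2^{m+1}}\le t$, spread a gain of $1/8$ evenly over $te^{-2^{m+1}}<j\le te^{-2^m}$. This block has entropy at most $2^{m-1}$, so the profile is feasible. Hence $\Phi(t)\ge c\log\log t$ for large $t$.

\section{The $S/D/1$ Workload in Heavy Traffic}\label{s5}
Now let the server work at rate $1/\rho$, where $1/2\le\rho<1$, and put $\beta=(1-\rho)/\rho$. By Loynes (1962), the steady-state workload is distributed as
\[
W_\rho=\sup_{r\ge0}\,[\Gamma(r)-\beta r].
\]
Clearly $W_\rho\ge W^*(t)-\beta t$ for every $t$. The next result bounds $W_\rho$ from the other side.

\begin{prop}\label{steady}
If $\beta t\ge\sigma(t)$ and $a\ge0$, then
\[
\E\big(W_\rho-\max(W^*(t),a)\big)^+\le\frac{\E(W(t)-a)^2+C\sigma(t)^2}{\beta t}.
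\]
\end{prop}

\begin{proof}
Put $h=\beta t/2$ and $W_k=\sup_{0\le r\le t}[\Gamma(kt+r)-\Gamma(kt)]\overset D=W(t)$. On $[kt,(k+1)t]$ we have $\Gamma(r)-\beta r\le\Gamma(kt)+W_k-2kh$. Hence
\[
\big(W_\rho-\max(W^*(t),a)\big)^+\le\sum_{k\ge1}(W_k-a-kh)^++\sum_{k\ge1}(\Gamma(kt)-kh)^+ .
\]
Since $\sum_{k\ge1}(z-kh)^+\le z^2/(2h)$, the first sum has mean at most $\E(W(t)-a)^2/(\beta t)$.

A centered sum of independent Bernoulli variables with variance $V$ has sixth moment at most $C(V^3+V)$, by Rosenthal's inequality. So Proposition~\ref{p1}~i.) and (\ref{sig}) give $\E\Gamma(kt)^6\le Ck^3\sigma(t)^6$. The second sum therefore has mean at most $C\sum_kk^3\sigma(t)^6/(kh)^5\le C\sigma(t)^2/(\beta t)$.
\end{proof}

Define
\[
T_\rho=\min\{t\ge3:\ (1-\rho)t\ge\sigma(t)\}.
\]
This is finite because $\sigma(t)^2\le1+t$, and it satisfies $\sigma(T_\rho)\le\beta T_\rho\le3\sigma(T_\rho)$.

\begin{theorem}\label{HT}
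For each $\eps>0$ there is a constant $C_\eps$ such that, for every law of $\xi_0$ and every $\rho\in[1/2,1)$,
\[
\E|W_\rho-\Phi(T_\rho)|\le\eps\Phi(T_\rho)+C_\eps\big(\sigma(T_\rho)+\log\log T_\rho\big)
\]
and $\E W_\rho\le(1+\eps)\Phi(T_\rho)+C_\eps\sigma(T_\rho)$. Corollary~\ref{lln} holds with $W(t)$ replaced by $W_\rho$ and $t$ by $T_\rho$, the limits being taken as $\rho\nearrow1$.
\end{theorem}

\begin{proof}
Write $T=T_\rho$, $K=\lceil1/\eps\rceil$ and $t=KT$. Then
\[
\sigma(t)\le K\sigma(T)\le\beta t\le3K\sigma(T).
\]
Apply Proposition~\ref{steady} with $a=\E W(t)$, and use $W_\rho\ge W^*(t)-\beta t$ and the variance bound of Theorem~\ref{crit}. This gives
\[
\E|W_\rho-W^*(t)|\le\beta t+(\var W(t))^{1/2}+\frac{C(\sigma(t)^2+\Phi(t))}{K\sigma(T)}\le C\eps\,\Phi(t)+C_\eps\sigma(T).
\]
By Proposition~\ref{p2}~iii.), $|\Phi(t)-\Phi(T)|\le C_\eps\sigma(T)$. Both bounds now follow from Theorem~\ref{crit}, after rescaling $\eps$. Finally, $W_\rho\ge\Gamma(T)-3\sigma(T)$, so (\ref{BE}) holds for $W_\rho$ and the proof of Corollary~\ref{lln} applies unchanged.
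\end{proof}

For example, if $\Pro(|\xi_0|>x)\asymp x^{-\alpha}$ with $0<\alpha<1$, then $\E W_\rho\asymp(1-\rho)^{-(1-\alpha)/(1+\alpha)}$.

\section{Behavior of the Workload for Cauchy-like Perturbations}\label{s6}
Tails of index one lie between the two regimes studied earlier. In this section, constants may depend on the law of $\xi_0$, and $\ell=\log t$. For $c_+,c_-\ge0$, not both zero, put
\[
\kappa(\theta)=c_+(e^\theta-1-\theta)+c_-(e^{-\theta}-1+\theta),\qquad v=\inf_{\theta>0}\frac{1+\kappa(\theta)}\theta .
\]
The function $\theta\kappa'(\theta)-\kappa(\theta)$ is increasing. If $c_+>0$ or $c_->1$, it equals $1$ at a unique $\theta_*>0$, and $v=\kappa'(\theta_*)=(1+\kappa(\theta_*))/\theta_*$. Otherwise we put $\theta_*=\infty$, and $v=c_-=\kappa'(\infty)$.

\begin{theorem}\label{index1}
Suppose that $\Pro(\pm\xi_0>x)=(c_\pm+o(1))\,x^{-1}(\log x)^\gamma$ as $x\to\infty$, with $c_+>0$ if $\gamma<0$. Put
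\[
\phi(t)=\begin{cases}\dfrac{\log t}{\min(|\gamma|,1)\log\log t},&\gamma<0,\\[2ex] v\log t,&\gamma=0,\\[1ex] \dfrac{2\sqrt{2(c_++c_-)}}{2+\gamma}\,(\log t)^{1+\gamma/2},&\gamma>0.\end{cases}
\]
Then $W(t)/\phi(t)\to1$ as $t\to\infty$ and $W_\rho/\phi(1/(1-\rho))\to1$ as $\rho\nearrow1$, both in $L^1$.
\end{theorem}

\begin{proof}
In each case $\sigma(t)+\log\log t=o(\phi(t))$ and $\log T_\rho\sim\log(1/(1-\rho))$. By Theorems~\ref{crit} and~\ref{HT}, it suffices to show that $\Phi(t)\sim\phi(t)$. The upper bounds come from Proposition~\ref{p2}~iv.). For the lower bounds we use $\sum_{s\le j\le t/2}1/j\le\log(t/s)$ for $2\le s\le t$.

Let $\gamma=0$. For fixed $\theta$, we have $\psi(\theta,p_j)+\psi(\theta,p_{-j})\sim\kappa(\theta)/j$, and likewise for the derivatives $\psi'$ in $\theta$. Constant $\theta_s$ gives $\Phi(t)\le(v+o(1))\ell$. For $\theta<\theta_*$, take $q_j=p_j+\psi'(\theta,p_j)$ on $j_0\le|j|\le t/2$. The pair $\pm j$ has entropy $(\theta\kappa'(\theta)-\kappa(\theta)+o(1))/j$, so $q$ is feasible if $j_0$ is a large constant. Its gain is asymptotic to $\kappa'(\theta)\ell$. Now let $\theta\nearrow\theta_*$.

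Let $\gamma>0$, and put $\bar c=c_++c_-$ and $\theta_s=\min\big(1,(2/\bar c)^{1/2}(\log s)^{-\gamma/2}\big)$. By (\ref{basic}), the $s$-th term in Proposition~\ref{p2}~iv.) is at most $(1+o(1))\sqrt{2\bar c}\,(\log s)^{\gamma/2}/s$. Summing gives the upper bound. For the lower bound, take $q_j=p_j+(1-\eps)\theta_{|j|}\bar p_j$ on $j_0\le|j|\le t/2$. The pair $\pm j$ has entropy asymptotic to $(1-\eps)^2/j$, so $q$ is feasible for large $j_0$. Its gain is asymptotic to $(1-\eps)\phi(t)$.

Let $\gamma<0$ and $\delta=\min(|\gamma|,1)$. Both $\sigma(t)^2$ and $m=\sum_{\ell^2\le j\le t^\eps}p_j$ equal $\ell^{1-\delta+o(1)}$. The constant choice $\theta=(\delta-\eps)\log\ell$ gives
\[
\Phi(t)\le(1+\ell+e^\theta\sigma(t)^2)/\theta\sim\ell/\theta .
\]
For the lower bound, put $x=(1-2\eps)\phi(t)$ and take $q_j=p_jx/m$ on $\ell^2\le j\le t^\eps$. For large $t$ we have $p_j\le q_j<1$. The entropy is at most $x\log(x/m)\sim(1-2\eps)\ell$, so $q$ is feasible. Its gain is $x-m\sim x$.
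\end{proof}

For Cauchy tails we can also identify the fluctuations.

\begin{theorem}\label{clt}
Suppose that $\Pro(\pm\xi_0>x)=c_\pm x^{-1}+O(x^{-1-a})$ for some $a>0$, and that $c_+>0$ or $c_->1$. Then, as $t\to\infty$ and as $\rho\nearrow1$,
\[
\frac{W(t)-v\log t}{\sqrt{\log t}}\Rightarrow\mathcal N(0,c_++c_-),\qquad\frac{W_\rho-v\log\frac1{1-\rho}}{\sqrt{\log\frac1{1-\rho}}}\Rightarrow\mathcal N(0,c_++c_-).
\]
\end{theorem}

\begin{proof}
Write $\theta=\theta_*$ and $w=\ell^{1/3}$. We first prove that
\begin{equation}\label{M13}
\E|M-v\ell|=O(w).
\end{equation}
Up to errors that are summable in $j$, we have $\psi(\theta,p_j)+\psi(\theta,p_{-j})=\kappa(\theta)/j$ and $\psi'(\theta,p_j)+\psi'(\theta,p_{-j})=v/j$. Hence $\E e^{\theta M}\le Ct^{1+\kappa(\theta)}=Ce^{\theta v\ell}$, and so $\E(M-v\ell)^+=O(1)$. It remains to show that $\E M\ge v\ell-O(w)$.

Let $t'=\lfloor te^{-Bw}\rfloor$, with a constant $B$ chosen below. For $0\le n\le t$ and $1\le s\le t'$, put
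\[
S_s(n)=\sum_{s\le|j|\le t'}X_{n-j}(n),\qquad L_s(n)=\exp\Big(\theta S_s(n)-\sum_{s\le|j|\le t'}\psi(\theta,p_j)\Big).
\]
Let $Q_n$ be the law with density $L_1(n)$. Under $Q_n$ the summands are independent, and $S_s(n)$ has mean $v\log(t'/s)+O(1)$ and variance $O(\ell)$. Let $G_n$ be the event that, for every $s$, $S_s(n)$ is within $w$ of its $Q_n$-mean. Since $\theta v-\kappa(\theta)=1$,
\begin{equation}\label{bar}
L_s(n)\le Ce^{\theta w}t'/s\qquad\text{on }G_n .
\end{equation}

The probability $\pi=Q_n(G_n)$ does not depend on $n$. To bound it, order the summands by decreasing $|j|$, center them under $Q_n$, and cut them into consecutive groups with variance in $[w^2/100,w^2/50]$; the last group may have less. There are $O(w)$ groups. By Kolmogorov's inequality, the partial sums within a group stay in $[-w/3,w/3]$ with probability at least $0.82$. By the Berry--Esseen theorem, for large $t$ the sum of a full group has a prescribed sign with probability at least $0.45$. Require the first event in every group, and require each full group to have sign opposite to the running total. Then $G_n$ occurs. Each requirement has conditional probability at least $1/4$, so $\pi\ge e^{-C_1w}$, where $C_1$ does not depend on $B$.

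Put $Z=((t+1)\pi)^{-1}\sum_nL_1(n)I(G_n)$, so that $\E Z=1$. Two terms with $d=|n-n'|>2t'$ are independent. For $1\le d\le2t'$, let $s=\lceil d/2\rceil$. By (\ref{bar}),
\[
\E[L_1(n)I(G_n)L_1(n')I(G_{n'})]\le Ce^{\theta w}\frac{t'}d\,\E\Big[L_1(n)\frac{L_1(n')}{L_s(n')}\Big].
\]
Write $L_1(n)=\prod_if_i$ and $L_1(n')/L_s(n')=\prod_ig_i$, where $f_i$ and $g_i$ are mean-one functions of $\xi_i$. We have $0\le g_i\le e^\theta$ and $\E|f_i-1|\le C\bar p_{n-i}$. At most $d$ of the $g_i$ differ from $1$, and those have $|n-i|\ge d/2$, so that $\E f_ig_i\le1+C/d$. Hence the last expectation is bounded. For $d=0$ we use (\ref{bar}) with $s=1$. Altogether,
\[
\var Z\le C\ell\,e^{\theta w}\,\frac{t'}{t\pi^2}\le Ce^{-w}
\]
if $B$ is large enough. Since $\var M=O(\ell)$ by Corollary~\ref{var},
\[
\E M\ge\E[ZM]-o(1)\ge\frac1{t+1}\sum_n\E_{Q_n}[D(n)\,|\,G_n]-o(1)\ge v\log t'-w-O(1).
\]
This proves (\ref{M13}).

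In Proposition~\ref{p1}~ii.) we now have $\E\Delta^2=O(1)$. The variable $D(t)$ is a sum of independent, bounded, centered variables with total variance $(c_++c_-)\ell+O(1)$. The first limit follows from (\ref{M13}) and the central limit theorem.

For the second, let $t_1=\lceil1/\beta\rceil$ and $t_2=\lceil\beta^{-1}\log^3(1/\beta)\rceil$. Then $W_\rho\ge W^*(t_1)-2$. Since $\E W(t_2)^2=O(\log^2(1/\beta))$, Proposition~\ref{steady} with $a=0$ gives $\E(W_\rho-W^*(t_2))^+\to0$. Both $\log t_1$ and $\log t_2$ equal $\log\frac1{1-\rho}+O(\log\log\frac1{1-\rho})$. So the two bounds on $W_\rho$ have the same normal limit.
\end{proof}

The limit is normal, whereas renewal traffic with finite positive variance gives an exponential heavy traffic limit. By analogy with branching random walks, one expects $\E W(t)$ to contain a correction $-\frac3{2\theta_*}\log\log t$. We do not prove this.

\section{Remarks on Random Service Times}\label{s7}
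Suppose finally that the service requirements $V_k$ are i.i.d.\ with mean one and independent of the arrivals. The steady-state workload is then distributed as
\[
W^G_\rho=\sup_{r\ge0}\Big[\sum_{k=1}^{\widetilde N((-r,0])}V_k-r/\rho\Big].
\]

\begin{prop}
For $1/2\le\rho<1$, $\eps>0$ and $\delta=(1-\rho)/2$,
\[
\E W_\rho\le\E W^G_\rho\le\frac{\var V_1}{1-\rho}+(1+\delta)(1+\eps)\Phi(T_\rho)+C_\eps\sigma(T_\rho).
\]
\end{prop}

\begin{proof}
The first inequality is Jensen's, applied given the arrivals. For the second, put $\rho'=\rho(1+\delta)$. Pathwise,
\[
W^G_\rho\le\sup_{n\ge0}\sum_{k=1}^n(V_k-1-\delta)+(1+\delta)W_{\rho'} .
\]
By the bound of Kingman (1962b), the supremum has mean at most $\var V_1/(2\delta)$. Since $1-\rho'\ge(1-\rho)/2$, (\ref{sig}) gives $T_{\rho'}\le4T_\rho$. Now apply Theorem~\ref{HT} and Proposition~\ref{p2}~iii.).
\end{proof}

Thus the asymptotics of the mean steady-state workload found above remain valid for the $S/G/1$ queue as long as $\var V_1=o\big((1-\rho)\Phi(T_\rho)\big)$.

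\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Araman, V.F., H. Chen, P.W. Glynn, L. Xia. 2022. On a single server queue fed by scheduled traffic with Pareto perturbations. \emph{Queueing Systems} \textbf{100} 61--91. arXiv:2102.07026.
\item Araman, V.F., P.W. Glynn. 2012. Fractional Brownian motion with $H<1/2$ as a limit of scheduled traffic. \emph{J. Appl. Probab.} \textbf{49}.
\item Araman, V.F., P.W. Glynn. 2022. Stability of a queue fed by scheduled traffic at critical loading. arXiv:2212.04164.
\item Araman, V.F., P.W. Glynn. 2023. Gaussian limits for scheduled traffic with super-heavy tailed perturbations. arXiv:2303.05939.
\item Asadi, A., E. Abbe, S. Verd\'u. 2018. Chaining mutual information and tightening generalization bounds. \emph{Advances in Neural Information Processing Systems} \textbf{31}.
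\item Boucheron, S., G. Lugosi, P. Massart. 2013. \emph{Concentration Inequalities}. Oxford University Press.
\item Bovier, A., I. Kurkova. 2004. Derrida's generalized random energy models 2: models with continuous hierarchies. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{40}.
\item Della Corte, S., M. Mandjes. 2026. Sample-path large deviations for scheduled arrival processes with unpunctuality. arXiv:2607.12666.
\item Derrida, B. 1985. A generalization of the random energy model which includes correlations between energies. \emph{J. Physique Lett.} \textbf{46}.
\item Fan, A.H. 2002. How many intervals cover a point in Dvoretzky covering? \emph{Israel J. Math.} \textbf{131}.
\item Kingman, J.F.C. 1962a. On queues in heavy traffic. \emph{J. Roy. Statist. Soc. B} \textbf{24} 383--392.
\item Kingman, J.F.C. 1962b. Some inequalities for the queue $GI/G/1$. \emph{Biometrika} \textbf{49}.
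\item Kistler, N. 2015. Derrida's random energy models: from spin glasses to the extremes of correlated random fields. \emph{Lecture Notes in Math.} \textbf{2143}, Springer.
\item Loynes, R.M. 1962. The stability of a queue with non-independent inter-arrival and service times. \emph{Proc. Cambridge Philos. Soc.} \textbf{58}.
\item Mallein, B. 2015. Maximal displacement of a branching random walk in time-inhomogeneous environment. \emph{Stochastic Process. Appl.} \textbf{125}. arXiv:1307.4496.
\item Mandelbrot, B.B. 1974. Intermittent turbulence in self-similar cascades. \emph{J. Fluid Mech.} \textbf{62}.
\item Russo, D., J. Zou. 2016. Controlling bias in adaptive data analysis using information theory. \emph{Proceedings of AISTATS}.
\item Winsten, C.B. 1959. Geometric distributions in the theory of queues. \emph{J. Roy. Statist. Soc. B} \textbf{21}.
\end{list}}
\end{document}
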